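\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathscr U}
\newcommand{\w}{\mathbf w}
\newcommand{\supp}{\operatorname{supp}}

\title{A short construction of hypercyclic and (common) upper frequently
hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B$ be a unilateral weighted backward shift on $\ell_p$,
$1\le p<\infty$, with a $\U$-frequently hypercyclic subspace. Albuquerque,
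Alves, Botelho and F\'avaro showed that such a subspace can be chosen to
avoid all frequently hypercyclic vectors, and that some hypercyclic subspace
of $B$ avoids all $\U$-frequently hypercyclic vectors. They also found a
common $\U$-frequently hypercyclic subspace for the shifts with weights
$1+\mu/n$, $\mu>1$. We derive the three results from one elementary
proposition, applied to three explicit families of finitely supported
vectors. The last result is obtained for all $\mu>1/p$.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

Let $T$ be a bounded linear operator on a real or complex Banach space of
infinite dimension. A vector $x$ is \emph{hypercyclic} for $T$ when the
sequence $x,Tx,T^2x,\ldots$ visits every nonempty open set. If the times of
visit to each such set have positive lower density, $x$ is \emph{frequently
hypercyclic}, a notion due to Bayart and Grivaux \cite{BG}. If they have
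positive upper density, $x$ is \emph{$\U$-frequently hypercyclic}, a notion
due to Shkarin \cite{Shkarin}. The operator is given one of these three names
when it has a vector of the corresponding kind.

A \emph{hypercyclic subspace} is a closed subspace of infinite dimension in
which every vector other than $0$ is hypercyclic; see \cite{Montes,Menet}.
Frequently hypercyclic subspaces \cite{BGE} and $\U$-frequently hypercyclic
subspaces \cite{BM} are defined in the same way.

We work on the real or complex space $\ell_p=\ell_p(\N_0)$, where
$1\le p<\infty$. A bounded sequence $\w=(\omega_k)_{k\ge1}$ of nonzero
scalars defines the \emph{weighted backward shift}
\[
B_{\w}(x_0,x_1,\ldots)=(\omega_1x_1,\omega_2x_2,\ldots).
\]
Put $W_0=1$ and $W_k=\omega_1\cdots\omega_k$. Bayart and Ruzsa \cite{BR}
determined which of these shifts are $\U$-frequently hypercyclic, and Menet
\cite{Menet} determined which have a hypercyclic subspace. Building on this,
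B\`es and Menet proved the following \cite[Corollary~3.9]{BM}.

\begin{theorem}
\label{thm:BM}
The shift $B_{\w}$ has a $\U$-frequently hypercyclic subspace if and only if
it is $\U$-frequently hypercyclic and has a hypercyclic subspace, and this
happens if and only if
\begin{equation}
\label{eq:weights}
\sum_{k\ge1}|W_k|^{-p}<\infty
\qquad\text{and}\qquad
\sup_{L\ge1}\,\inf_{j\ge0}\left|\frac{W_{j+L}}{W_j}\right|\le1.
\end{equation}
\end{theorem}

This leaves open whether the subspaces can be kept away from the vectors
with the next stronger property. Albuquerque, Alves, Botelho and F\'avaro
\cite[Theorem~1.2]{AABF} showed that they always can. Our main purpose is to
give a short proof of their theorem.

\begin{theorem}
\label{thm:main}
For a weighted backward shift $B_{\w}$ on $\ell_p$, $1\le p<\infty$, these
three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=2pt]
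\item \eqref{eq:weights} holds;
\item there is a $\U$-frequently hypercyclic subspace for $B_{\w}$ in which
no vector is frequently hypercyclic;
\item $B_{\w}$ is $\U$-frequently hypercyclic, and there is a hypercyclic
subspace for $B_{\w}$ in which no vector is $\U$-frequently hypercyclic.
\end{enumerate}
\end{theorem}

As in \cite{AABF}, the necessity of (i) is read off from
Theorem~\ref{thm:BM}. The content of Theorem~\ref{thm:main} is that (i)
implies (ii) and (iii), and we prove this without using any earlier result.

The second theorem concerns the weights $\w_\mu=(1+\mu/k)_{k\ge1}$. Costakis
and Sambarino \cite{CS} found common hypercyclic vectors for the shifts
$B_{\w_\mu}$, $\mu>1$, and a criterion of Mestiri \cite{Mestiri} gives common
$\U$-frequently hypercyclic vectors. B\`es and Menet \cite[Problem~2]{BM}
asked for a common $\U$-frequently hypercyclic subspace. One was constructed
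in \cite[Theorem~1.3]{AABF}, which is the following statement with the range
$\mu>1$.

\begin{theorem}
\label{thm:common}
For $1\le p<\infty$, the space $\ell_p$ has a closed infinite-dimensional
subspace $M$ with the following property. Whenever $\mu>1/p$, each nonzero
vector of $M$ is $\U$-frequently hypercyclic for $B_{\w_\mu}$, and none is
frequently hypercyclic for $B_{\w_\mu}$.
\end{theorem}

No $\mu\in(0,1/p]$ can be added, because the series in \eqref{eq:weights}
then diverges. All our subspaces are spanned by disjointly supported vectors
and are therefore isometric to $\ell_p$. This covers the
$(1+\varepsilon)$-isomorphic refinement stated in \cite{AABF}.

The proofs in \cite{AABF} use three recursive systems of intervals. Each is
tied to estimates on the weights and is followed by its own error analysis
and an appeal to a theorem of Bourdon--Feldman type. We separate the
construction of the subspace from the approximation of targets.
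Proposition~\ref{prop:blocks} takes arbitrary small, finitely supported
vectors, called blocks, and produces a subspace whose orbits copy the orbits
of the blocks. Approximation then has to be checked only on a single block,
where it is a direct computation. The targets are dense in the whole space,
so no Bourdon--Feldman theorem is needed. For Theorem~\ref{thm:common}, one
auxiliary shift dominates the entire family, and one explicit block serves
all parameters at once. This removes the recursive covering of the parameter
set and the proof that it terminates.

Several ingredients are not new. Perturbing a basic sequence by small vectors
goes back to Montes-Rodr\'iguez \cite{Montes}, and control of orbits along
long intervals of time appears in \cite[Section~2]{BM}. From \cite{AABF} we
take the form of the spanning vectors and the use of sparse supports to
exclude the stronger property. Lemma~\ref{lem:slow} is a version of
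\cite[Lemma~6.2]{AABF}; we prove it differently, by a discrete form of
F.~Riesz's rising sun argument. Sums of forward iterates are the standard
tool for frequent hypercyclicity \cite{BG}. The blocks of
Section~\ref{sec:common}, and the two estimates made on them, are close to
those of Mestiri \cite{Mestiri}, with an explicit function in place of her
subdivision of the parameter interval.

Section~\ref{sec:background} sets up the notation. Section~\ref{sec:ii}
contains Proposition~\ref{prop:blocks} and the implication
(i)$\Rightarrow$(ii). Sections~\ref{sec:iii} and~\ref{sec:common} apply the
same proposition to (i)$\Rightarrow$(iii) and to Theorem~\ref{thm:common}.
The one lemma on the weights is proved in Section~\ref{sec:lemma}.

\section{Background and Notation}
\label{sec:background}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The norm of $\ell_p$ is
$\|\cdot\|$, its unit vectors are $e_0,e_1,\ldots$, and
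$\supp x=\{k:x_k\ne0\}$.

\subsection{Frequent and $\U$-frequent Hypercyclicity}

For $A\subset\N_0$, the lower density $\underline{\mathrm d}(A)$ and the
upper density $\overline{\mathrm d}(A)$ are the lower and upper limits of
$\#(A\cap[0,N])/(N+1)$ as $N\to\infty$. Put
\[
\mathcal N_T(x,U)=\{n\in\N_0:T^nx\in U\}.
\]
Thus $x$ is frequently, or $\U$-frequently, hypercyclic when this set has
positive lower, or upper, density for all nonempty open $U$. These properties
and hypercyclicity are unchanged when $x$ is multiplied by a nonzero scalar.

The zeroth coordinate of $B_{\w}^nx$ is $W_nx_n$. For the open set
$U=\{z:z_0\ne0\}$ we therefore have $\mathcal N_{B_{\w}}(x,U)=\supp x$. Hence,
for every weighted backward shift,
\begin{equation}
\label{eq:support}
\begin{aligned}
\underline{\mathrm d}(\supp x)=0&\ \Longrightarrow\
x\text{ is not frequently hypercyclic},\\
\overline{\mathrm d}(\supp x)=0&\ \Longrightarrow\
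x\text{ is not $\U$-frequently hypercyclic}.
\end{aligned}
\end{equation}

\subsection{Miscellaneous Notation}

Let $\mathscr D$ be the countable dense set of nonzero finitely supported
sequences with coordinates in $\mathbb Q$, or in $\mathbb Q+i\mathbb Q$ in
the complex case. Let
\[
\mathscr P=\{(y,P)\in\mathscr D\times\N:\supp y\subset[0,P)\}.
\]
On finitely supported sequences, $B_{\w}$ has the right inverse $S_{\w}$
given by $S_{\w}e_j=\omega_{j+1}^{-1}e_{j+1}$. If $(y,P)\in\mathscr P$, then
$S_{\w}^my$ is supported in $[m,m+P)$. These intervals are disjoint for
distinct $m\in P\N$, and the $n$-th power of any weighted backward shift
annihilates every vector supported in $[0,n)$.

Since $S_{\w}^me_j=(W_j/W_{j+m})e_{j+m}$, the first condition in
\eqref{eq:weights} gives, for each $y\in\mathscr D$,
\begin{equation}
\label{eq:tail}
\rho_{\w}(y,s):=\Big(\sum_{m\ge s}\|S_{\w}^my\|^p\Big)^{1/p}
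\longrightarrow0\qquad(s\to\infty).
\end{equation}

\section{Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}}
\label{sec:ii}

Throughout this section and the next, $\w$ satisfies \eqref{eq:weights}, and
we write $B$, $S$, $\rho$ for $B_{\w}$, $S_{\w}$, $\rho_{\w}$.

\subsection{Construction of a subspace from prescribed blocks}

A \emph{block sequence} consists of vectors $v(s)\in\ell_p$ and integers
$t(s)\ge s$, indexed by the integers $s\ge2$, such that
\[
\supp v(s)\subset[s,t(s)]
\qquad\text{and}\qquad
\lim_{s\to\infty}\|v(s)\|=0.
\]
It is \emph{short} if $t(s)-s$ is bounded. We say that $x\in\ell_p$
\emph{follows} the block sequence under $B$ if
\begin{equation}
\label{eq:follows}
\liminf_{s\to\infty}\ \max_{s\le n\le t(s)}\|B^nx-B^nv(s)\|=0.
\end{equation}

\begin{proposition}
\label{prop:blocks}
Assume \eqref{eq:weights}, and let $\mathscr V$ be a nonempty countable family
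of block sequences. There is a closed subspace $M\subset\ell_p$, isometric to
$\ell_p$, such that:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=2pt]
\item each nonzero $x\in M$ has a nonzero scalar multiple that follows every
member of $\mathscr V$ under $B$;
\item each $x\in M$ satisfies $\underline{\mathrm d}(\supp x)=0$, and also
$\overline{\mathrm d}(\supp x)=0$ if all members of $\mathscr V$ are short.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis is used only through Lemma~\ref{lem:slow}, which says that for
each $N$ there are arbitrarily large $b$ with $\|B^ne_b\|\le2$ for
$0\le n\le N$.

Let $(V_k,q_k)_{k\ge1}$ run through each element of $\mathscr V\times\N$
infinitely many times, and put $t_0=1$. Given $t_{k-1}$, first choose
$b_k>t_{k-1}$ by the lemma, with $N=t_{k-1}$. Then take a block $v_k=v(s_k)$
of $V_k$, with $s_k>kb_k$, and put $t_k=t(s_k)$. Since $B$ is bounded and
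$\|v(s)\|\to0$, a large enough $s_k$ gives
\begin{equation}
\label{eq:choice}
\|B^ne_{b_k}\|\le2
\quad\text{and}\quad
\|B^nv_k\|\le2^{-k}
\qquad(0\le n\le t_{k-1}).
\end{equation}
If $V_k$ is short, we also require $t_k-s_k\le s_k/k$.

We have $b_1<s_1\le t_1<b_2<s_2\le t_2<\cdots$ and $\|v_k\|\le2^{-k}$. So the
vectors
\[
x_q=e_{b_q}+\sum_{k:\,q_k=q}v_k\qquad(q\in\N)
\]
have disjoint supports and norms in $[1,2]$. Their closed span $M$ is
therefore isometric to $\ell_p$, and it consists of the vectors
\[
x=\sum_{q\ge1}\lambda_qx_q
=\sum_{j\ge1}\big(\lambda_je_{b_j}+\lambda_{q_j}v_j\big),
\qquad \sum_{q\ge1}|\lambda_q|^p<\infty.
\]

(a) If $x\ne0$, rescale it so that $\lambda_q=1$ for some $q$. Let
$V\in\mathscr V$, let $k$ be one of the infinitely many indices with
$(V_k,q_k)=(V,q)$, and let $s_k\le n\le t_k$. Then $B^n$ annihilates
$e_{b_j}$ for $j\le k$ and $v_j$ for $j<k$, so
\[
B^nx-B^nv_k=\sum_{j>k}\lambda_jB^ne_{b_j}+\sum_{j>k}\lambda_{q_j}B^nv_j.
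\]
For $j>k$ we have $n\le t_{j-1}$, so \eqref{eq:choice} applies. The terms of
the first sum have disjoint supports, whence
\[
\|B^nx-B^nv_k\|\le
2\Big(\sum_{j>k}|\lambda_j|^p\Big)^{1/p}+2^{-k}\sup_j|\lambda_j|.
\]
The right side is independent of $n$ and tends to $0$ as $k\to\infty$. Thus
$x$ follows $V$.

(b) The support of $x$ lies in $\bigcup_k(\{b_k\}\cup[s_k,t_k])$. It has at
most $b_k<s_k/k$ points below $s_k$, so its lower density is $0$. If all
members of $\mathscr V$ are short and $s_k\le N<s_{k+1}$, the number of its
points in $[0,N]$ is at most
\[
b_k+(t_k-s_k+1)+1\le\frac{2N}{k}+2,
\]
so its upper density is $0$.
\end{proof}

\subsection{The subspace is $\U$-frequently hypercyclic and has no frequently
hypercyclic vector}

For each $(y,P)\in\mathscr P$, set
\[
v(s)=\sum_{m\in P\N\cap[s,2s]}S^my,\qquad t(s)=2s+P.
\]
The summands have disjoint supports, so $\|v(s)\|\le\rho(y,s)\to0$, and this
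is a block sequence. For $n\in P\N\cap[s,2s]$, the operator $B^n$ annihilates
the summands with $m<n$ and sends the others to $S^{m-n}y$. Hence
\begin{equation}
\label{eq:return}
\|B^nv(s)-y\|\le\rho(y,P)\qquad(n\in P\N\cap[s,2s]).
\end{equation}

Let $M$ be given by Proposition~\ref{prop:blocks} for these block sequences.
By (b) and \eqref{eq:support}, no vector of $M$ is frequently hypercyclic.
Let $x\in M\setminus\{0\}$ be rescaled as in (a), and let $U$ be a nonempty
open set. Choose $y\in\mathscr D$ and $\delta>0$ so that $U$ contains the
open ball of radius $2\delta$ about $y$. Then choose $P$ with
$(y,P)\in\mathscr P$ and $\rho(y,P)<\delta$. By \eqref{eq:follows} and
\eqref{eq:return},
\[
P\N\cap[s,2s]\subset\mathcal N_B(x,U)\qquad\text{for infinitely many }s.
\]
So $\overline{\mathrm d}(\mathcal N_B(x,U))\ge1/(2P)$, and $x$ is
$\U$-frequently hypercyclic. \qed

\section{Proof of (i)$\Rightarrow$(iii) in Theorem~\ref{thm:main}}
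\label{sec:iii}

The operator $B$ is $\U$-frequently hypercyclic by Section~\ref{sec:ii}. For
each $y\in\mathscr D$, set
\[
v(s)=S^sy,\qquad t(s)=s+\max\supp y.
\]
By \eqref{eq:tail}, this is a short block sequence. Let $M$ be given by
Proposition~\ref{prop:blocks} for these block sequences. By (b) and
\eqref{eq:support}, no vector of $M$ is $\U$-frequently hypercyclic. Let
$x\in M\setminus\{0\}$ be rescaled as in (a). Since $B^sv(s)=y$, taking $n=s$
in \eqref{eq:follows} gives $\liminf_s\|B^sx-y\|=0$ for every
$y\in\mathscr D$. Thus $x$ is hypercyclic. \qed

\section{Proof of Theorem~\ref{thm:common}}
\label{sec:common}

We write $B_\mu$, $S_\mu$, $\rho_\mu$ for the objects attached to $\w_\mu$.
Since $\log(1+\mu/k)=\mu/k+O(k^{-2})$, the product of the first $n$ weights
is comparable to $n^\mu$. So \eqref{eq:tail} holds for $\w_\mu$ whenever
$\mu>1/p$. Note also that the modulus of each coordinate of $S_\mu^my$ is a
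nonincreasing function of $\mu>0$.

\subsection{A shift that dominates the family}

Let $B$ be the shift with weights $1+k^{-1/2}$. We have
$1+\mu/k\le1+k^{-1/2}$ for $k\ge\mu^2$. Hence any product of consecutive
weights of $B_\mu$ is at most $C_\mu:=\prod_{1\le k<\mu^2}(1+\mu/k)$ times the
corresponding product for $B$, and
\begin{equation}
\label{eq:domination}
\|B_\mu^nz\|\le C_\mu\|B^nz\|\qquad(z\in\ell_p,\ n\ge0).
\end{equation}
The weights of $B$ satisfy \eqref{eq:weights}. The first condition follows by
comparison with $\w_2$, and the second holds because the weights tend to $1$.

\subsection{Construction of the subspace}

For each $(y,P)\in\mathscr P$ and each rational $a>1/p$, set
\[
v(s)=\sum_{m\in P\N\cap[s,s^s]}S_{\nu(m)}^my,
\qquad
\nu(m)=a\,\frac{\log m}{\log s},
\qquad
t(s)=s^s+P.
\]
The function $\nu$ increases from $a$ to $as$ along $[s,s^s]$. In particular
$\|v(s)\|\le\rho_a(y,s)\to0$, so this is a block sequence. Let $M$ be given
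by Proposition~\ref{prop:blocks} for the shift $B$ and these block sequences.
By (b) and \eqref{eq:support}, no vector of $M$ is frequently hypercyclic for
any $B_\mu$.

\subsection{The subspace is $\U$-frequently hypercyclic for every $B_\mu$}

Let $x\in M\setminus\{0\}$ be rescaled as in (a), let $\mu>1/p$, and let $U$
be a nonempty open set. Choose $y\in\mathscr D$ and $\delta>0$ so that $U$
contains the open ball of radius $3\delta$ about $y$. Then choose a rational
$a\in(1/p,\mu]$, an integer $P$ with $(y,P)\in\mathscr P$, and
$\eta\in(0,1)$, such that
\[
\rho_a(y,P)<\delta\qquad\text{and}\qquad2\mu\eta\|y\|<\delta.
\]
Consider the block sequence attached to $(y,P)$ and $a$. Put $r=s^{\mu/a}$,
so that $\nu(r)=\mu$, and let
\[
E_s=P\N\cap[r,(1+\eta)r].
\]
For large $s$ we have $E_s\subset[s,s^s]$ and $r\ge2e$. We claim that then
\begin{equation}
\label{eq:return-common}
\|B_\mu^nv(s)-y\|<2\delta\qquad(n\in E_s).
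\end{equation}

Fix $n\in E_s$. The summands of $v(s)$ with $m<n$ are annihilated by
$B_\mu^n$. For $m>n$ we have $\nu(m)\ge\mu\ge a$, so
\[
\|B_\mu^nS_{\nu(m)}^my\|\le\|B_\mu^nS_\mu^my\|
=\|S_\mu^{m-n}y\|\le\|S_a^{m-n}y\|.
\]
These terms have disjoint supports, so their sum has norm at most
$\rho_a(y,P)<\delta$. For the remaining term $m=n$, note that
\[
0\le\nu(n)-\mu=\mu\,\frac{\log(n/r)}{\log r}\le\frac{\mu\eta}{\log r}.
\]
The map $B_\mu^nS_{\nu(n)}^n$ multiplies the $j$-th coordinate by
\[
\theta_j=\prod_{k=j+1}^{j+n}\Big(1-\frac{\nu(n)-\mu}{k+\nu(n)}\Big).
\]
Since $1-\prod(1-u_k)\le\sum u_k$ for $u_k\in[0,1]$, we get
\[
0\le1-\theta_j\le(\nu(n)-\mu)\sum_{k=1}^n\frac1k
\le\mu\eta\,\frac{1+\log(2r)}{\log r}\le2\mu\eta.
\]
Thus $\|B_\mu^nS_{\nu(n)}^ny-y\|\le2\mu\eta\|y\|<\delta$, which proves
\eqref{eq:return-common}.

By \eqref{eq:follows} and \eqref{eq:domination}, there are infinitely many
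$s$ such that $\|B_\mu^nx-B_\mu^nv(s)\|<\delta$ for all $n\in[s,t(s)]$.
Together with \eqref{eq:return-common}, this gives
$E_s\subset\mathcal N_{B_\mu}(x,U)$ for infinitely many $s$. The set $E_s$
lies in $[0,2r]$ and has at least $\eta r/P-1$ elements, and $r\to\infty$
with $s$. Therefore
$\overline{\mathrm d}(\mathcal N_{B_\mu}(x,U))\ge\eta/(2P)>0$. \qed

\section{A Technical Lemma}
\label{sec:lemma}

\begin{lemma}
\label{lem:slow}
Assume \eqref{eq:weights}. For each $N\in\N$ there are arbitrarily large
integers $b$ such that $\|B_{\w}^ne_b\|\le2$ for $0\le n\le N$.
\end{lemma}

\begin{proof}
Put $\alpha_k=2^{-k/N}|W_k|$ and $K=\max(1,\|\w\|_\infty)^N$. For $j\ge N$ and
$0\le n\le N$ we have $\alpha_j\le K\alpha_{j-n}$.

For each $L\in\N$, the second condition in \eqref{eq:weights} provides
$j=j(L)$ with $|W_{j+L}|\le2|W_j|$. The first condition gives
$|W_k|\to\infty$, which forces $j(L)\to\infty$ as $L\to\infty$. For large $L$
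we thus have $j\ge N$ and
\[
\alpha_{j+L}\le2^{1-L/N}\alpha_j<\frac{\alpha_j}{K}
\le\min(\alpha_{j-N},\ldots,\alpha_j).
\]
So the minimum of $\alpha_k$ over $j-N\le k\le j+L$ is attained at some
$b>j$. For $0\le n\le N$ the index $b-n$ lies in this range, and hence
\[
\|B_{\w}^ne_b\|=\left|\frac{W_b}{W_{b-n}}\right|
=2^{n/N}\frac{\alpha_b}{\alpha_{b-n}}\le2.
\]
Since $b>j(L)\to\infty$, the lemma follows.
\end{proof}

\section*{\centering Declaration of LLM Use}

The proofs and the text of this article were produced by a language model.

\end{document}
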